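\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Kn}{\mathrm{Kn}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\ju}{\langle u\rangle}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Acoustic and Euler limits for Fermi gases]{The sharp acoustic regime and the compressible Euler limit \\ for Fermi gases down to absolute zero}
\author{Claude}
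\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hydrodynamic limits of global weak solutions of the Boltzmann--Fermi--Dirac equation.

In dimension $d\geq 3$, Anwasia and Ars\'enio showed that fluctuations of size $\ep$ in a gas with temperature $\ep^\tau$ and Knudsen number $\ep^\kappa$ obey a wave system on the Fermi sphere, provided $0<\tau<1$ and $\kappa>2\tau$. We prove that, for every $0<\tau\leq\infty$, their conclusion holds if and only if $\kappa>2\min\{\tau,1\}$, and that the limit below this threshold is free transport. When $\tau\geq1$, which includes absolute zero, the collision operator cannot be linearized. We also extend their description of the energy spectrum to its optimal range.

We then establish the compressible Euler limit, on the torus in any dimension $d\geq2$, for as long as the Euler flow is smooth and free of vacuum. Its temperature may vanish. The kinetic data only need to converge in the energy norm, and no higher moment or regularity is assumed.
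\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two fermions can collide only if both outgoing states are vacant. At absolute zero, the occupied velocities of a gas at rest fill a ball, bounded by the Fermi sphere, and all collisions are blocked. At a small temperature $T$, the particles that can still collide lie in a layer of thickness $T$ around this sphere. Landau's theory of Fermi liquids predicts that they do so at a rate proportional to $T^2$ (see \cite{LP81}). A cold gas carries ordinary sound only if this rate is large compared with the frequency of the wave.

A wave of amplitude $\ep$ displaces the Fermi sphere by a distance of order $\ep$. If $\ep\ll T$, it is a small perturbation of the thermal layer, and the collisions can be linearized. This is the regime treated by Anwasia and Ars\'enio \cite{AA25}. If $T\lesssim\ep$, the wave changes occupation numbers by amounts of order one. Equilibrium must then be restored by collisions which the wave itself has unblocked.

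In this work, we show that the effective collision rate is $\max\{T,\ep\}^2/\Kn$, where $\Kn$ is the Knudsen number, and that sound emerges exactly when this rate diverges. We also treat flows of arbitrary amplitude, which converge to the compressible Euler system.

Two observations drive the proofs. First, the four velocities of a collision form a rectangle, and the entropy dissipation forces the distribution to vary in the same direction along parallel sides. This order relation replaces linearization. Second, the exclusion principle makes the entropy flux controllable by the energy. The local balance of entropy can therefore replace the local conservation of energy, whose flux is a cubic moment that the physical bounds do not control.

\section{The Boltzmann--Fermi--Dirac equation}

\subsection{Global solutions}

Let $\Omega$ be $\R^d$ or a flat torus $\T^d$, with $d\geq2$. We normalize the maximal occupation number and the Fermi velocity to one, which only rescales the variables and parameters. The equation for $f(t,x,v)\in[0,1]$ reads
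\begin{equation}\label{BFD}
(\partial_t+v\cdot\nabla_x)f=\frac1\Kn Q(f),\qquad
Q(f)=Q^+-Q^-=\int_{\R^d\times\Sp^{d-1}}(G'-G)\,b(v-v_*,\sigma)\,dv_*d\sigma,
\end{equation}
where
\[
G=ff_*(1-f')(1-f_*'),\qquad G'=f'f_*'(1-f)(1-f_*).
\]
Here $f,f_*,f',f_*'$ are the values of $f$ at $v$, $v_*$, $v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma$ and $v_*'=v+v_*-v'$. The cross-section $b(z,\sigma)\geq0$ depends only on $|z|$ and $z\cdot\sigma$. The measure $b\,dvdv_*d\sigma$ is invariant under the exchange of the two particles and under the exchange of $(v,v_*)$ with $(v',v_*')$.

As in \cite{AA25}, we assume that $b\in L^1(\R^d\times\Sp^{d-1})$. By Dolbeault's theorem \cite{Dol94}, every measurable datum $0\leq f^\ini\leq1$ then generates a unique global solution $0\leq f\leq 1$, which is Lipschitz along almost every characteristic. The word \emph{solution} always refers to this one.

\subsection{Entropy, equilibria and free energy}

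The entropy density is $s(z)=-z\log z-(1-z)\log(1-z)$, and the local entropy dissipation is
\begin{equation}\label{D}
D(f)=\frac14\int(G'-G)\log\frac{G'}G\;b\,dvdv_*d\sigma\ \geq\ \int\big(\sqrt{G'}-\sqrt G\big)^2\,b\,dvdv_*d\sigma .
\end{equation}
We use Lu's classification of equilibria, proved in \cite{Lu01} for $d=3$ and in \cite{Lu22} for all $d\geq2$: \emph{if $0\leq f\leq1$, $0<\int(1+|v|^2)f\,dv<\infty$ and $G=G'$ almost everywhere, then $f$ is a Fermi--Dirac distribution $(1+e^{\beta|v-V|^2-\alpha})^{-1}$ or the indicator function of a ball.} In both cases, $f$ is radial about some point.

For $\phi\in\R$ and $T\geq0$, set
\[
\Phi_T(\phi)=\max_{0\leq z\leq1}\big(Ts(z)-\phi z\big),\qquad
\psi(z;\phi,T)=\phi z-Ts(z)+\Phi_T(\phi)\geq0 .
\]
If $T>0$, then $\Phi_T(\phi)=T\log(1+e^{-\phi/T})$, the maximizer is $M=(1+e^{\phi/T})^{-1}$, and $\psi=Th(z,M)$, where $h(z,M)=z\log\frac zM+(1-z)\log\frac{1-z}{1-M}$. If $T=0$, then $M=\one_{\{\phi<0\}}$ and $\psi=|\phi||z-M|$. In both cases $\Phi_T$ is convex and $\Phi_T'=-M$. The nonnegativity of $\psi$ gives, for all $\lambda\in\R$,
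\begin{gather}
s(z)\leq\lambda z+e^{-\lambda},\label{sbound}\\
\lambda(z-M)\leq\psi(z;\phi,T)+\Phi_T(\phi-\lambda)-\Phi_T(\phi)-\lambda M.\label{fenchel}
\end{gather}

Write $\xi=|v|^2-1$, $F=\one_{\{\xi<0\}}$, $M_T=(1+e^{\xi/T})^{-1}$ and $M_0=F$. The free energy density of $f$ relative to $M_T$ is
\[
W(f)=\int_{\R^d}\psi(f;\xi,T)\,dv .
\]
We have $s(f)=s(|f-F|)$ and $\psi(f;\xi,T)\geq|\xi||f-F|-Ts(f)$. Hence \eqref{sbound}, with $\lambda=|\xi|/2T$, yields
\begin{equation}\label{excit}
|\xi||f-F|\leq2\psi(f;\xi,T)+2Te^{-|\xi|/2T},
\end{equation}
where the last term is absent if $T=0$.

\subsection{Local balance laws}

We need the $H$-theorem in local form.

\begin{lem}\label{lem:laws}
Let $T\geq0$ and suppose that $\int_\Omega W(f^\ini)dx<\infty$. Then, for all $t\geq0$,
\begin{equation}\label{free}
\int_\Omega W(f(t))\,dx+\frac T\Kn\int_0^t\!\!\int_\Omega D(f)\,dxdt'\leq\int_\Omega W(f^\ini)\,dx .
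\end{equation}
The local conservation laws of mass and momentum and the identity
\begin{equation}\label{entropy}
\partial_t\int s(f)\,dv+\nabla_x\cdot\int v\,s(f)\,dv=\frac1\Kn D(f)
\end{equation}
hold weakly, with their natural initial data. On a torus, the total energy is conserved.
\end{lem}

\begin{proof}
Consider a torus first, where the hypothesis means that the energy is finite. We have $Q^+\leq\int f'b\,dv_*d\sigma$, and this positive linear operator is bounded on $L^1$ and $L^\infty$. Iterating Duhamel's formula shows that $f(t)\in L^1$. The weight $m_N=\min\{1+|v|^2,N\}$ satisfies $m_N'\leq m_N+m_{N*}$, so that $\int m_NQ^+dv\leq2\|b\|_1\int m_Nf\,dv$. By Gr\"onwall's lemma, $(1+|v|^2)f$ and $(1+|v|^2)Q^\pm$ are integrable, locally uniformly in time. The collisional symmetries then give the stated conservation laws. Moreover, $(1+|v|)s(f)$ is integrable, by \eqref{sbound} with $\lambda=|v|$.

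Let $A_\eta(z)=\log\frac{1+\eta}{z+\eta}$, which increases to $|\log z|$ as $\eta\downarrow0$. Define $s_\eta$ by $s_\eta(0)=0$ and $s_\eta'(z)=A_\eta(z)-A_\eta(1-z)$. Then $0\leq s_\eta\leq s$, $s_\eta\to s$, and
\[
\Kn(\partial_t+v\cdot\nabla_x)s_\eta(f)=Q^+A_\eta(f)+Q^-A_\eta(1-f)-Q^-A_\eta(f)-Q^+A_\eta(1-f).
\]
Since $Q^-\leq\|b\|_1f$ and $Q^+\leq\|b\|_1(1-f)$, the last two terms are dominated by $\|b\|_1s(f)$. Integrating against nonnegative test functions of $(t,x)$ and using monotone convergence, we see that the first two also have integrable limits. The collisional symmetries turn the velocity integral of the limit into $\frac12\int(G-G')\log G\,b\,dvdv_*d\sigma=D(f)$. This proves \eqref{entropy}, and \eqref{free} follows with equality.

If $\Omega=\R^d$, let $f_n$ be the solution whose datum is the periodic extension of $f^\ini|_{[-n,n]^d\times\R^d}$. By Duhamel's formula and Fatou's lemma, $k=\limsup|f_n-f|$ satisfies $\|k(t)\|_\infty\leq C\int_0^t\|k\|_\infty$. Thus $f_n\to f$ almost everywhere, and Fatou's lemma gives \eqref{free}. By \eqref{excit}, the energy is locally integrable, and the local laws follow as above.
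\end{proof}

\subsection{Low-temperature regimes}

Let $\ep\to0$ along a sequence. The parameters $T=T_\ep\geq0$ and $\Kn=\Kn_\ep>0$ are arbitrary, except that $T\to0$. We consider solutions $f_\ep=M_T+\ep g_\ep$ such that
\begin{equation}\label{data}
\int_\Omega W(f_\ep^\ini)\,dx\leq C^\ini\ep^2 .
\end{equation}
For $T=\ep^\tau$, this is the relative entropy bound of \cite{AA25}, with their choice $\gamma=\tau$. Unlike the relative entropy, it still makes sense at $T=0$, which we regard as the case $\tau=\infty$.

The relevant thickness of the Fermi sphere is
\[
\ell=\max\{T,\ep\}.
\]
We write $v=\sqrt{1+\ell u}\,\omega$, with $u=\xi/\ell$ and $\omega\in\Sp^{d-1}$. The dilated fluctuation is $\wt g_\ep(u,\omega)=\frac\ell2|v|^{d-2}g_\ep(v)$, extended by zero to $u<-1/\ell$. Thus $g_\ep\,dv=\wt g_\ep\,dud\omega$.

\section{Historical context and the Euler limit}

For the classical Boltzmann equation, Nishida \cite{Nis78} and Caflisch \cite{Caf80} obtained the compressible Euler limit for regular solutions. For renormalized solutions, the program of Bardos, Golse and Levermore \cite{BGL93} reaches the acoustic limit \cite{GL02}, but the Euler limit is open to our knowledge. The control of large velocities in the heat flux is a main obstacle (see \cite{SR09}).

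For fermions, the Euler system was derived formally by Zakrevskiy \cite{Zak15}. Jiang and Zhou \cite{JZ24} justified it at positive temperature for solutions built from a Hilbert expansion. For weak solutions, Allemand \cite{All10} studied the incompressible Euler limit. Sampaio \cite{Sam26} recently proved the acoustic and Stokes--Fourier limits at a fixed positive temperature, the former when $\ep\sqrt{|\log\ep|}=o(\sqrt\Kn)$. We know of no earlier compressible Euler limit for general weak solutions, or at zero temperature.

The closest work is \cite{AA25}, where $d\geq3$, $T=\ep^\tau$ and $\Kn=\ep^\kappa$. Theorem 4.1 therein derives a wave system for $0<\tau<1$ and $\kappa>2\tau$, when $b$ is integrable, bounded, and continuous and positive for $|z|<2$. Theorem 4.2 therein describes the energy spectrum if, in addition, $\kappa+\tau<2$. The authors leave open whether this restriction can be improved, and they point to the Euler limit as a goal.

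We take from \cite{AA25} the dilated variables, the Young inequality of Section \ref{sec:bounds} and the geometric estimate \eqref{geom1}. Lemma \ref{lem:invariants} is a variant of the main result of \cite{AA24}. Our Euler limit uses the relative entropy method of Dafermos \cite{Daf79}. In fluid mechanics, it is known that the local entropy inequality and the balance of total energy can replace the local energy equation in this method; see Feireisl and Novotn\'y \cite{FN12} and B\v rezina and Feireisl \cite{BF18}. We carry that idea over to the kinetic level. Berthelin and Vasseur \cite{BV05} used a relative energy to derive isentropic gas dynamics from other kinetic models. The difficulty of obtaining strong compactness in velocity for cold fermions already appears in the work of Lu and Wennberg \cite{LW03}.

\section{Main results}

Each theorem is proved here from estimates that are established in the later sections.

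\subsection{The sharp range of the acoustic limit}

\begin{thm}\label{thm:acoustic}
Let $d\geq3$, $b\in L^1$ and $T\to0$, and assume \eqref{data}. Along a subsequence, there are $g\in L^\infty(\R^+;L^2(\Omega\times\Sp^{d-1}))$ and $g^\ini\in L^2(\Omega\times\Sp^{d-1})$ such that
\begin{equation}\label{conv}
\int g_\ep\,\varphi(t,x,v)\,dtdxdv\to\int g\,\varphi(t,x,\omega)\,dtdxd\omega
\end{equation}
for every continuous $\varphi=O(1+|v|^2)$ with compact support in $(t,x)$, and likewise for $g_\ep^\ini$ and $g^\ini$. Moreover:
\begin{enumerate}[\rm(i)]
\item Suppose that $\Kn=o(\ell^2)$ and that $b$ has a positive lower bound on each compact subset of $\{0<|z|<2\}\times\Sp^{d-1}$. Then $g=\rho(t,x)+U(t,x)\cdot\omega$, where
\begin{equation}\label{wave}
\partial_t\rho+\tfrac1d\nabla_x\cdot U=0,\qquad\partial_tU+\nabla_x\rho=0,\qquad
(\rho,U)|_{t=0}=\fint_{\Sp^{d-1}}(1,d\,\omega)\,g^\ini\,d\omega .
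\end{equation}
\item Suppose that $\ell^2=O(\Kn)$ and that $b$ is bounded. Then $g(t)\rightharpoonup g^\ini$ in $L^2$ as $t\to0$, outside a null set of times. If $\ell^2=o(\Kn)$, then
\[
g(t,x,\omega)=g^\ini(x-t\omega,\omega).
\]
\end{enumerate}
\end{thm}

\begin{rem}
Every $g^\ini\in C_c(\Omega\times\Sp^{d-1})$ occurs. Indeed, replace $\xi$ by $\xi-2\ep g^\ini(x,v/|v|)$ in $M_T$ to define $f_\ep^\ini$. If $g^\ini$ is not affine in $\omega$, then in case (ii) neither is $g(t)$ for small $t$. The condition $\Kn=o(\ell^2)$ is therefore necessary. For the cross-sections of \cite{AA25}, with $T=\ep^\tau$, $0<\tau\leq\infty$ and $\Kn=\ep^\kappa$, the conclusion of (i) holds for all data \emph{if and only if}
\[
\kappa>2\min\{\tau,1\}.
\]
We do not identify the limiting equation at the threshold, and we do not treat $d=2$ in this theorem or the next.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:acoustic}]
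Proposition \ref{prop:compact} gives \eqref{conv}, with weak limits $\wt g$ and $\wt g^\ini$ of the dilated fluctuations such that $g=\int\wt g\,du$ and $g^\ini=\int\wt g^\ini du$.

In case (i), Corollary \ref{cor:relax} shows that $g=\rho+U\cdot\omega$. By \eqref{conv}, we may pass to the limit in the conservation laws of mass and momentum for $g_\ep$. Since $\fint g=\rho$, $\fint\omega g=U/d$ and $\fint\omega\otimes\omega\,g=\rho I/d$, we obtain \eqref{wave}.

In case (ii), let $\varphi(t,x,u,\omega)$ be of class $C^1$ and supported in a fixed compact set. Factor $G'-G=(\sqrt{G'}-\sqrt G)(\sqrt{G'}+\sqrt G)$. The Cauchy--Schwarz inequality, the dissipation bound \eqref{dissip} and the collision bound \eqref{freq2} give
\[
\frac1{\ep\Kn}\left|\int Q(f_\ep)\varphi\,dtdxdv\right|
\leq\frac C{\ep\Kn}\Big(\frac{\Kn\,\ep^2}\ell\Big)^{\frac12}\ell^{\frac32}\|\varphi\|_{L^2(dt;L^\infty)}
=\frac{C\ell}{\sqrt\Kn}\|\varphi\|_{L^2(dt;L^\infty)} .
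\]
Letting $\ep\to0$ in \eqref{BFD}, we find
\[
\left|\int\wt g^\ini\varphi|_{t=0}\,dxdud\omega+\int\wt g\,(\partial_t+\omega\cdot\nabla_x)\varphi\,dtdxdud\omega\right|
\leq C\|\varphi\|_{L^2(dt;L^\infty)}\limsup_{\ep\to0}\frac\ell{\sqrt\Kn}.
\]
If the upper limit vanishes, then $\wt g=\wt g^\ini(x-t\omega,u,\omega)$, and we integrate in $u$. If it is finite, then for each $\varphi_0(x,u,\omega)\in C_c^1$ the function $t\mapsto\int\wt g\varphi_0$ lies in $H^1(0,1)$ and has initial value $\int\wt g^\ini\varphi_0$. By \eqref{b2}, the tails of $\wt g$ in $u$ are small uniformly in time, locally in $x$. Since $g$ is bounded in $L^2$, it follows that $g(t)\rightharpoonup g^\ini$.
\end{proof}

\subsection{The energy spectrum}

\begin{thm}\label{thm:spectrum}
In case {\rm(i)} of Theorem \ref{thm:acoustic}, assume also that $\ep=o(T)$. Then, along a subsequence, $\wt g_\ep$ converges weakly in $L^1_\loc\big(dtdx;L^1((1+|u|)dud\omega)\big)$ to
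\begin{equation}\label{spectrum}
\wt g=\frac{\rho(t,x)+U(t,x)\cdot\omega+E(x)u}{4\cosh^2(u/2)} .
\end{equation}
The coefficient $E\in L^2(\Omega)$ does not depend on time, and $\frac{\pi^2}3|\Sp^{d-1}|E=\int u\,\wt g^\ini\,dud\omega$.
\end{thm}

\begin{rem}
For power laws, the range is $0<\tau<1$ and $\kappa>2\tau$, so the restriction $\kappa+\tau<2$ of \cite{AA25} is removed. This range is optimal. The bound on $\kappa$ is needed by Theorem \ref{thm:acoustic}(ii). If $\tau\geq1$, the stationary solution on the torus obtained by replacing $\xi$ with $\xi-\ep$ in $M_T$ violates \eqref{spectrum}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
By Proposition \ref{prop:compact} and Lemma \ref{lem:flux}, $\wt g_\ep$ and $\wt g_\ep^\ini$ converge weakly with the weight $1+|u|$. Corollary \ref{cor:relax} gives \eqref{spectrum}, with $E=E(t,x)$. The bound \eqref{pinsker} shows that $E\in L^\infty(dt;L^2(\Omega))$. Set
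\[
(\Sigma_\ep,J_\ep)=\frac1\ep\int(1,v)\big(s(f_\ep)-s(M_T)\big)\,dv .
\]
By \eqref{entropy} and \eqref{free},
\[
\partial_t\Sigma_\ep+\nabla_x\cdot J_\ep=\frac{D(f_\ep)}{\ep\Kn}=O\Big(\frac\ep T\Big)\quad\text{in }L^1(dtdx),
\]
however small $\Kn$ may be. Lemma \ref{lem:flux} shows that, weakly in $L^1_\loc$,
\[
\Sigma_\ep\rightharpoonup\int u\,\wt g\,dud\omega=\frac{\pi^2}3|\Sp^{d-1}|E,\qquad
J_\ep\rightharpoonup\int u\,\omega\,\wt g\,dud\omega=0,
\]
and that $\Sigma_\ep|_{t=0}\rightharpoonup\int u\,\wt g^\ini dud\omega$. Passing to the limit in the weak formulation completes the proof.
\end{proof}

\subsection{The compressible Euler limit}

We parametrize local equilibria by a chemical potential $\mu$, a velocity $U$ and a temperature $\Theta\geq0$. With $\phi=\frac12|v-U|^2-\mu$, set
\[
\mathcal M=\frac1{1+e^{\phi/\Theta}}\quad\text{if }\Theta>0,\qquad\mathcal M=\one_{\{\phi<0\}}\quad\text{if }\Theta=0 .
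\]
The pressure is
\begin{equation}\label{pressure}
P(\mu,\Theta)=\int\Phi_\Theta(\phi)\,dv=c_d\int_\R\frac{(\mu+\Theta u)_+^{1+d/2}}{4\cosh^2(u/2)}\,du .
\end{equation}
The second formula follows from $\Phi_\Theta(\phi)=\int(\Theta u-\phi)_+\frac{du}{4\cosh^2(u/2)}$. It shows that $P$ extends to a function in $C^{1,1}_\loc(\R^2)$ which is even in $\Theta$ and homogeneous of degree $1+\frac d2$. The mass and entropy densities are $\rho=\partial_\mu P$ and $S=\partial_\Theta P$. In these variables, with $D_t=\partial_t+U\cdot\nabla_x$, the Euler system reads
\begin{equation}\label{euler}
D_t\mu+\tfrac2d\mu\Div U=0,\qquad
D_t\Theta+\tfrac2d\Theta\Div U=0,\qquad
D_tU+\nabla_x\mu+\tfrac S\rho\nabla_x\Theta=0 .
\end{equation}
By homogeneity, it yields the familiar equations
\[
D_t\rho+\rho\Div U=0,\qquad\rho D_tU+\nabla_xP=0,\qquad D_tP+(1+\tfrac2d)P\Div U=0,
\]
to which it is equivalent when $\Theta>0$. When $\Theta\equiv0$, it is the isentropic system with the Fermi pressure $P=c\rho^{1+2/d}$. We measure the distance from $f$ to $\mathcal M$ by
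\[
\mathcal W(f)=\int\psi(f;\phi,\Theta)\,dv,\qquad\mathcal E(t)=\int_{\T^d}\mathcal W(f(t,x))\,dx .
\]

\begin{thm}\label{thm:euler}
Let $d\geq2$, and let $(\mu,U,\Theta)\in C^1([0,t_*]\times\T^d)$ solve \eqref{euler}, with $\Theta\geq0$ and $\rho>0$. Let $b_0$ be a cross-section which is positive almost everywhere. There are a constant $C$ and a function $\varpi$, with $\varpi(\Kn)\to0$ as $\Kn\to0$, such that every finite-energy solution of \eqref{BFD} on $\T^d$, with any integrable cross-section $b\geq b_0$, satisfies
\begin{equation}\label{stability}
\sup_{0\leq t\leq t_*}\mathcal E(t)\leq C\,\mathcal E(0)+\varpi(\Kn).
\end{equation}
In particular, if $\Kn\to0$ and $f^\ini\to\mathcal M|_{t=0}$ in $L^1((1+|v|^2)dxdv)$, then
\[
\sup_{0\leq t\leq t_*}\int_{\T^d\times\R^d}(1+|v|^2)\,|f-\mathcal M|\,dxdv\to0 .
\]
\end{thm}

\begin{rem}
Neither $C$ nor $\varpi$ depends on an upper bound for $b$. If $b>0$ is not integrable, as for hard spheres, the theorem applies uniformly to $b_n=\min\{b,ne^{-|z|^2}\}$. By convexity of $\psi$, every weak* limit of the corresponding solutions satisfies \eqref{stability} for almost every $t$. Such limits are how weak solutions are obtained from the compactness theorem of Lions \cite{Lio94}. The proof gives no explicit $\varpi$. It uses the bound $f\leq1$ throughout and does not apply to the classical Boltzmann equation.
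\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
We have $\mathcal E=\int(\phi f-\Theta s(f))\,dxdv+\int P\,dx$. The coefficient of $|v|^2$ in $\phi$ is constant. Hence the conservation of \emph{total} energy, the local conservation of mass and momentum, and \eqref{entropy} suffice to obtain
\[
\frac{d\mathcal E}{dt}+\frac1\Kn\int\Theta D(f)\,dx
=\int\Big(f\,(\partial_t+v\cdot\nabla_x)\phi-s(f)\,(\partial_t+v\cdot\nabla_x)\Theta\Big)dxdv+\int\partial_tP\,dx .
\]
Let $c=v-U$ and $\mathsf A(c)=c\otimes c-\frac1d|c|^2I$. By \eqref{euler},
\begin{align*}
(\partial_t+v\cdot\nabla_x)\phi&=\tfrac S\rho\,c\cdot\nabla_x\Theta-\mathsf A(c):\nabla_xU-\tfrac2d\phi\Div U,\\
(\partial_t+v\cdot\nabla_x)\Theta&=c\cdot\nabla_x\Theta-\tfrac2d\Theta\Div U,
\end{align*}
and $\int\partial_tP\,dx=-\frac2d\int P\Div U\,dx$. Therefore
\begin{equation}\label{gronwall}
\frac{d\mathcal E}{dt}\leq C\mathcal E+C\int X(f)\,dx,\qquad
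X(f)=\left|\int\mathsf A(c)f\,dv\right|+\left|\int c\Big(\frac S\rho f-s(f)\Big)dv\right|.
\end{equation}
Proposition \ref{prop:closure} states that $X(f)\leq C\mathcal W(f)+\eta+C_\eta D(f)$ for every $\eta>0$, with $C$ independent of $\eta$. By \eqref{entropy}, the total dissipation is at most $\Kn$ times the final entropy. Conservation of mass and energy, \eqref{sbound} and Lemma \ref{lem:ckp} thus give
\[
\int_0^{t_*}\!\!\int D(f)\,dxdt\leq C\,\Kn\,(1+\mathcal E(0)).
\]
By Gr\"onwall's lemma, $\mathcal E(t)\leq C\big(\mathcal E(0)+\eta+C_\eta\Kn(1+\mathcal E(0))\big)$. Letting $\eta\to0$ so slowly that $C_\eta\Kn\to0$, we obtain \eqref{stability} for small $\Kn$. For the other values, it suffices that $\mathcal E(t)\leq C(1+\mathcal E(0))$, by conservation of mass and energy.

If the data converge as stated, then their entropies converge by \eqref{sbound} and Vitali's theorem, so that $\mathcal E(0)\to0$. The last assertion follows from Lemma \ref{lem:ckp}.
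\end{proof}

\section{Uniform bounds and weak compactness}\label{sec:bounds}

\subsection{Controls from the free energy}

The first estimates concern a function $0\leq f(v)\leq1$ of the velocity alone. We write $g=(f-M_T)/\ep$, $w=W(f)/\ep^2$ and $\ju=1+|u|$, and we assume $\ell\leq1$.

\begin{lem}\label{lem:bounds}
For every $L\geq1$,
\begin{gather}
\int|\xi||f-F|\,dv\leq C\ell^2(1+w),\qquad\int(1+|v|)s(f)\,dv\leq C\ell(1+w),\label{b1}\\
\int\ju|\wt g|\,dud\omega\leq C(1+w),\qquad\int_{|u|\leq L}\wt g^2\,dud\omega\leq C_L(1+w).\label{b2}
\end{gather}
\end{lem}

\begin{proof}
The first bound follows from \eqref{excit}. Applying \eqref{sbound} with $z=|f-F|$ and $\lambda=||v|-1|/\ell$ gives
\[
(1+|v|)s(f)\leq\ell^{-1}|\xi||f-F|+(1+|v|)e^{-||v|-1|/\ell},
\]
whence the second. If $T\leq\ep$, then \eqref{b2} follows from $|g|\leq1/\ell$ and the first bound, applied to $f$ and to $M_T$.

Suppose that $T>\ep$, so that $\ell=T$, and write $h=h(f,M_T)=\psi/T$. We argue as in \cite[Lemma 5.2]{AA25}. By \eqref{fenchel},
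\[
y(f-M_T)\leq h+\log(1-M_T+M_Te^y)-M_Ty\leq h+\tfrac12y^2e^{|y|-|u|},
\]
because the second derivative of the logarithm is at most $M_T(1-M_T)e^{|y|}\leq e^{|y|-|u|}$. Taking $y=\pm\lambda\ju/2$ gives
\begin{equation}\label{young}
\ju|f-M_T|\leq\frac2\lambda h+C\lambda e^{-|u|/3},\qquad0<\lambda\leq1 .
\end{equation}
The choice $\lambda=\ep/T$ proves the first part of \eqref{b2}. Finally, Pinsker's inequality $h\geq2(f-M_T)^2$ yields
\begin{equation}\label{pinsker}
\int_{|u|\leq L}\wt g^2\,dud\omega\leq C_LT\int g^2dv\leq C_Lw .\qedhere
\end{equation}
\end{proof}

\begin{prop}\label{prop:compact}
Assume \eqref{data}. Along a subsequence, $\wt g_\ep\rightharpoonup\wt g$ in $L^1_\loc(dtdx;L^1(dud\omega))$. The function $g=\int\wt g\,du$ satisfies \eqref{conv} and $\int g^2dxd\omega\leq C^\ini$ for almost every $t$. The same holds for the initial data. Moreover, for every compact $K\subset[0,\infty)\times\Omega$,
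\begin{equation}\label{dissip}
\int_KD(f_\ep)\,dtdx\leq C_K\frac{\Kn\,\ep^2}\ell .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{free}, $w_\ep=W(f_\ep)/\ep^2$ satisfies $\int_\Omega w_\ep\,dx\leq C^\ini$ at all times. Thus \eqref{b2} gives tightness in $u$ and local $L^2$ bounds, hence weak compactness. In \eqref{conv}, the region $|u|>L$ contributes $O(L^{-1}+\ell)$, since $1+|v|^2\leq2+\ell|u|$. On $|u|\leq L$, we use the uniform continuity of $\varphi$.

Next, let $I$ be a bounded time interval and $\varphi\in C_c(I\times\Omega\times\Sp^{d-1})$. Apply \eqref{fenchel} with $\phi=\xi$ and $\lambda=2\ep\varphi$. Its last three terms equal $\int_0^\lambda(M_T(\xi-\lambda')-M_T(\xi))\,d\lambda'$. As a function of $\xi$, $-M_T'$ is a probability measure concentrating at $0$, with exponential tails. The integral of these terms along a ray, against $\frac12(1+\xi)^{(d-2)/2}d\xi$, is therefore $\frac14\lambda^2(1+o(1))$. We obtain
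\[
2\int g\varphi\,dtdxd\omega\leq C^\ini|I|+\int\varphi^2\,dtdxd\omega,
\]
which gives the $L^2$ bound. The initial data are treated identically.

If $T\geq\ep$, then \eqref{dissip} follows from \eqref{free}. If $T<\ep$, test \eqref{entropy} against a cutoff equal to one on $K$. By \eqref{b1}, $\int_KD(f_\ep)\leq C_K\Kn\,\ell$, which is \eqref{dissip} because $\ell=\ep$.
\end{proof}

\subsection{Controls near a local equilibrium}

In the setting of Theorem \ref{thm:euler}, the parameters $(\mu,U,\Theta)$ range over a compact set $\mathcal K$ on which $\Theta\geq0$ and $\rho>0$. All constants are uniform on $\mathcal K$.

\begin{lem}\label{lem:ckp}
For $0<\lambda\leq\frac14$, we have $\int(1+|v|^2)|f-\mathcal M|\,dv\leq C\big(\lambda^{-1}\mathcal W(f)+\lambda\big)$.
\end{lem}

\begin{proof}
Put $y=\lambda(1+|v-U|^2)$. Using \eqref{fenchel} with $\pm y$, and the convexity of $\Phi_\Theta$, we get
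\[
y|f-\mathcal M|\leq\psi(f;\phi,\Theta)+\Phi_\Theta(\phi-y)+\Phi_\Theta(\phi+y)-2\Phi_\Theta(\phi).
\]
Now $\int\Phi_\Theta(\phi\mp y)\,dv=(1\mp2\lambda)^{-d/2}P(\mu\pm\lambda,\Theta)$. Since $P\in C^{1,1}_\loc$, the second difference integrates to $O(\lambda^2)$.
\end{proof}

\section{Relaxation estimates and thermodynamic equilibria}

\subsection{A comparison principle on rectangles}

We use the classical parametrization of collisions by the direction $\nu\in\Sp^{d-1}$ of $v-v'$:
\[
v=p\nu+y,\qquad v'=p_*\nu+y,\qquad v_*=p_*\nu+y_*,\qquad v_*'=p\nu+y_*,
\]
with $p,p_*\in\R$ and $y,y_*\in\nu^\perp$. In these variables, the measure $dvdv_*d\sigma$ becomes
\begin{equation}\label{measure}
\Big(\frac{2|p-p_*|}{|v-v_*|}\Big)^{d-2}d\nu\,dp\,dp_*\,dy\,dy_* .
\end{equation}

\begin{lem}\label{lem:comparison}
For any four values in $[0,1]$,
\[
\big[(f-f')(f_*-f_*')\big]_+\leq\big(\sqrt{G'}-\sqrt G\big)^2 .
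\]
\end{lem}

\begin{proof}
By symmetry, we may assume that $\alpha=f-f'$ and $\beta=f_*-f_*'$ are positive. With $a=f'(1-f)$ and $a_*=f_*'(1-f_*)$, we have $G'=aa_*$ and $G=(a+\alpha)(a_*+\beta)$. The Cauchy--Schwarz inequality gives $\sqrt G\geq\sqrt{G'}+\sqrt{\alpha\beta}$.
\end{proof}

The factor $f-f'$ does not depend on $y_*$, while the other factor is linear in $f$. Integrating the latter in $y_*$ produces the Radon transform $\mathcal Rf(\nu,p)=\int_{\nu^\perp}f(p\nu+y)\,dy$, which is a smoothing operator. Indeed, by Plancherel's theorem,
\begin{equation}\label{radon}
\|\mathcal R\gamma\|^2_{L^2(d\nu dp)}=c_d\int\frac{|\hat\gamma(\zeta)|^2}{|\zeta|^{d-1}}\,d\zeta=c_d'\iint\frac{d\gamma(v)\,d\gamma(\bar v)}{|v-\bar v|}
\end{equation}
for finite signed measures $\gamma$ such that the last integral converges absolutely.

\subsection{Collisions near the Fermi sphere}

In this subsection and the next, $d\geq3$ and $b$ is as in Theorem \ref{thm:acoustic}(i). Let $\mathcal A$ be the manifold of parameters $\mathbf a=(\nu,p,\theta,\theta_*,u,u',u_*')$, where $0<|p|<1$, the three energies are real, and $\theta,\theta_*$ are unit vectors in $\nu^\perp$ with $\theta_*\neq-\theta$. It carries the natural measure $d\mathbf a$. With $r=\sqrt{1-p^2}$, set
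\[
p_*=-\operatorname{sgn}(p)\sqrt{p^2+\ell(u'-u)},\qquad y=\sqrt{r^2+\ell u}\;\theta,\qquad y_*=\sqrt{r^2+\ell u_*'}\;\theta_* .
\]
On any compact subset of $\mathcal A$, this defines a collision when $\ell$ is small. The dilated energies of $v,v',v_*',v_*$ are $u$, $u'$, $u_*'$ and $u_*=u'+u_*'-u$. As $\ell\to0$, these four velocities tend to
\[
\omega=p\nu+r\theta,\qquad\omega'=-p\nu+r\theta,\qquad\omega_*'=p\nu+r\theta_*,\qquad\omega_*=-p\nu+r\theta_* .
\]
Note that $0<|\omega-\omega_*|<2$ and
\[
dp_*\,dy\,dy_*=\frac{\ell^3(|y||y_*|)^{d-3}}{8|p_*|}\,du\,du'du_*'\,d\theta\,d\theta_* .
\]
By \eqref{D} and \eqref{measure}, for each compact $K\subset\mathcal A$ and small $\ell$,
\begin{equation}\label{shell}
\int_K\big(\sqrt{G'}-\sqrt G\big)^2d\mathbf a\leq C_K\ell^{-3}D(f).
\end{equation}

For each of the four velocities $v_j$, the map $\mathbf a\mapsto(u_j,v_j/|v_j|)$ converges in $C^1_\loc$ to the submersion $\mathbf a\mapsto(u_j,\omega_j)$. The image of $\Psi\,d\mathbf a$, for $\Psi\in C_c(\mathcal A)$, therefore has a density which converges uniformly and is supported in a fixed compact set. Consequently, as $\ell\to0$,
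\begin{equation}\label{marginal}
k_n\rightharpoonup k\ \text{ in }L^2_\loc(dud\omega)\quad\Longrightarrow\quad k_n(u_j,v_j/|v_j|)\rightharpoonup k(u_j,\omega_j)\ \text{ in }L^2_\loc(\mathcal A).
\end{equation}

\begin{lem}\label{lem:invariants}
Let $A\in L^2(\Sp^{d-1})$. Suppose that, for almost every $\nu$, the function $A(\omega)-A(\omega-2(\omega\cdot\nu)\nu)$ depends only on $\omega\cdot\nu$. Then $A$ is affine.
\end{lem}

\begin{proof}
By continuity of the action of $O(d)$ on $L^2$, the property holds for every $\nu$. It defines a closed $O(d)$-invariant subspace, which is thus a sum of full spaces of spherical harmonics. For $k\geq2$, the harmonic $\operatorname{Im}(\omega_1+i\omega_2)^k$ is odd in $\omega_2$. It is not a function of $\omega_2$ alone, since $d\geq3$. Hence only the degrees $0$ and $1$ occur.
\end{proof}

\subsection{Relaxation on the Fermi sphere}

The next statement involves no space or time variable. We omit the index $n$ on $\ep$, $T$ and $\ell$.

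\begin{prop}\label{prop:relax}
Let $\ep,T\to0$, and let $0\leq f_n(v)\leq1$ satisfy $W(f_n)=O(\ep^2)$ and $D(f_n)=o(\ep^2\ell)$. Suppose that $\wt g_n\rightharpoonup\wt g$ in $L^1(dud\omega)$. Then $\int\wt g\,du$ is affine in $\omega$. If $\ep=o(T)$, then $\wt g\cosh^2(u/2)$ is affine in $(u,\omega)$.
\end{prop}

\begin{proof}
After extraction, either $\ep=o(T)$ or $\ell/\ep$ has a finite limit. We write $\wt f_n(u,\omega)=f_n(\sqrt{1+\ell u}\,\omega)$.

\medskip\noindent\emph{The linear case $\ep=o(T)$.}
Here $\wt f_n=m+\alpha k_n$, where $m=(1+e^u)^{-1}$ and $\alpha=\ep/T$. By \eqref{b2}, $k_n\rightharpoonup2\wt g$ in $L^2_\loc$. Put $\pi_n=k_n/(m(1-m))$. Taylor's formula for the polynomial $G'-G$ and \eqref{marginal} give
\[
G'-G=\alpha\,mm_*(1-m')(1-m_*')\,(\pi_n'+\pi_{n*}'-\pi_n-\pi_{n*})+O(\alpha^2)_{L^1_\loc(\mathcal A)} .
\]
By \eqref{shell}, the left-hand side is $o(\alpha)$ in $L^2_\loc(\mathcal A)$. Hence $\pi=8\wt g\cosh^2(u/2)$ satisfies
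\[
\pi(u,\omega)+\pi(u'+u_*'-u,\omega_*)=\pi(u',\omega')+\pi(u_*',\omega_*')
\]
almost everywhere. Applying $\partial_{u'}\partial_{u_*'}$ in the sense of distributions shows that $\pi=A(\omega)+B(\omega)u$, with $A,B\in L^2$. The coefficients of $u$ and $u'$ give $B(\omega)=B(\omega_*)=B(\omega')$, so $B$ is constant. Finally, $A(\omega)-A(\omega')=A(\omega_*')-A(\omega_*)$ does not depend on $\theta$, and Lemma \ref{lem:invariants} applies.

\medskip\noindent\emph{The nonlinear case $\ell=O(\ep)$.}
We may assume that $\wt f_n\rightharpoonup^*\wt f$ on bounded sets. By \eqref{b1}, $\gamma_n=(f_n-F)/\ell$ satisfies
\begin{equation}\label{tail}
\int_{|u|>L}|\gamma_n|\,dv\leq\frac CL,
\end{equation}
and $\int|u||\wt f-\one_{\{u<0\}}|\,dud\omega<\infty$. Since $(\int|k|du)^2\leq4\int|u||k|du$ whenever $|k|\leq1$, the function
\[
A(\omega)=\int_\R\big(\wt f(u,\omega)-\one_{\{u<0\}}\big)\,du
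\]
belongs to $L^2$. As $M_T-F$ is odd in $u$ and bounded by $e^{-|u|}$, the function $\int\wt g\,du$ is a constant multiple of $A$. We show in three steps that $A$ is affine.

\smallskip\emph{Step 1: the Radon transforms converge strongly.} We claim that, in $L^1(d\nu dp)$,
\begin{equation}\label{strong}
\mathcal R\gamma_n\to\mathcal R\big(\tfrac12A\,d\omega\big)=\tfrac12\one_{\{|p|<1\}}\,r^{d-3}\int A(p\nu+r\theta)\,d\theta .
\end{equation}
The transform $\mathcal R$ is bounded on $L^1$. By \eqref{tail}, it thus suffices to treat $\gamma_n\one_{\{|u|\leq L\}}$, with $A$ truncated accordingly. These measures have a common compact support and converge weakly. Their total variations, and that of their limit, give mass at most $C_L\varrho^{d-1}$ to any ball of radius $\varrho$. Apply \eqref{radon} to the difference between the measure and its limit, and split the kernel with a continuous cutoff at $|v-\bar v|\sim\varrho$. The near part is $O(\varrho^{d-2})$, and the far part tends to zero. Since $d\geq3$, this gives convergence in $L^2$, hence \eqref{strong}.

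\smallskip\emph{Step 2: an order relation in the limit.} The velocities $v,v'$ and the number $p_*$ depend only on $\mathbf a_0=(\nu,p,\theta,u,u')$. Define
\[
J_n(\mathbf a_0)=\frac1\ell\int_{\nu^\perp}\big(f_n(v_*)-f_n(v_*')\big)\,dy_*=\frac{\mathcal Rf_n(\nu,p_*)-\mathcal Rf_n(\nu,p)}\ell .
\]
We have $\mathcal RF=\frac{|\Sp^{d-2}|}{d-1}r^{d-1}$ and $p^2-p_*^2=\ell(u-u')$. Also, $p\mapsto p_*$ tends to $p\mapsto-p$ in $C^1_\loc$. Therefore \eqref{strong} shows that $J_n$ converges in $L^1_\loc(d\mathbf a_0)$ to
\[
J=\tfrac12|\Sp^{d-2}|\,r^{d-3}\,(u-u'-\Gamma),\qquad
\Gamma(\nu,p)=\fint\big(A(p\nu+r\theta_*)-A(-p\nu+r\theta_*)\big)\,d\theta_* .
\]
On the other hand,
\[
\big[(f_n-f_n')J_n\big]_+\leq\frac1\ell\int_{\nu^\perp}\big[(f_n-f_n')(f_{n*}-f_{n*}')\big]_+\,dy_* .
\]
Integrate this over a compact set of $\mathbf a_0$, and split the domain of $y_*$ into three regions.
\begin{itemize}
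\item The region $|u_*'|\leq L$, $|\theta+\theta_*|\geq\eta$ contributes $O(\ell^{-3}D(f_n))=o(1)$, by Lemma \ref{lem:comparison} and \eqref{shell}.
\item The region $|u_*'|\leq L$, $|\theta+\theta_*|<\eta$ contributes $O(L\eta^{d-2})$.
\item If $|u_*'|>L$ and $L$ is large, then $u_*$ has the sign of $u_*'$, and $|u_*|>L/2$. Thus $\ell^{-1}|f_{n*}-f_{n*}'|\leq|\gamma_n(v_*)|+|\gamma_n(v_*')|$. After integration in $p$, this region contributes $O(1/L)$, by \eqref{tail}.
\end{itemize}
Letting $n\to\infty$, then $\eta\to0$, then $L\to\infty$, we conclude that $[(f_n-f_n')J_n]_+\to0$ in $L^1_\loc$. Now $J_n$ converges strongly, while $f_n-f_n'$ is bounded and converges weakly by \eqref{marginal}. Hence, almost everywhere,
\begin{equation}\label{order}
\big(\wt f(u,\omega)-\wt f(u',\omega')\big)\,(u-u'-\Gamma)\leq0 .
\end{equation}

\smallskip\emph{Step 3: the two profiles are translates.} Fix $(\nu,p,\theta)$ outside a null set. By \eqref{order}, $\wt f(u,\omega)\leq\wt f(u',\omega')$ for almost all $u>u'+\Gamma$, and the reverse inequality holds for almost all $u<u'+\Gamma$. Average in $u$ over short intervals on either side of $u'+\Gamma$. Lebesgue's differentiation theorem gives
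\[
\wt f(u'+\Gamma,\omega)=\wt f(u',\omega')\qquad\text{for almost every }u' .
\]
Subtracting $\one_{\{u'<0\}}$ and integrating, we obtain $A(\omega)-A(\omega')=\Gamma(\nu,p)$. By Lemma \ref{lem:invariants}, $A$ is affine.
\end{proof}

\begin{cor}\label{cor:relax}
In case {\rm(i)} of Theorem \ref{thm:acoustic}, $g(t,x,\cdot)$ is affine for almost every $(t,x)$. If $\ep=o(T)$, then $\wt g(t,x,\cdot,\cdot)\cosh^2(u/2)$ is affine in $(u,\omega)$.
\end{cor}

\begin{proof}
Let $\varphi(\omega)$ be continuous and orthogonal to the affine functions. We claim that $Y_\ep(t,x)=\int\wt g_\ep\varphi\,dud\omega$ tends to zero in measure on each compact set $K$. Otherwise, along a subsequence, $|Y_\ep|>\eta$ on a subset of $K$ of measure at least $\eta$. By \eqref{free}, \eqref{dissip} and Chebyshev's inequality, this subset contains a point $(t_\ep,x_\ep)$ at which
\[
W(f_\ep)=O(\ep^2),\qquad D(f_\ep)=O(\Kn\,\ep^2/\ell)=o(\ep^2\ell).
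\]
By \eqref{b2}, the functions $\wt g_\ep(t_\ep,x_\ep,\cdot,\cdot)$ are weakly relatively compact in $L^1$. Proposition \ref{prop:relax} then gives $Y_\ep(t_\ep,x_\ep)\to0$, a contradiction.

Since $Y_\ep$ also converges weakly in $L^1(K)$, its limit $\int g\varphi\,d\omega$ vanishes. A countable dense family of such $\varphi$ proves the first assertion. For the second, use functions $\varphi\in C_c(\R\times\Sp^{d-1})$ orthogonal to $(1,u,\omega)\cosh^{-2}(u/2)$.
\end{proof}

\subsection{Relaxation far from the ground state}

We return to $d\geq2$ and fix a cross-section $b_0$ which is positive almost everywhere. Set $D_0(f)=\int(\sqrt{G'}-\sqrt G)^2b_0\,dvdv_*d\sigma$, so that $D_0\leq D$ when $b\geq b_0$.

\begin{prop}\label{prop:strong}
Let $0\leq f_n\leq1$ satisfy $\int(1+|v|^2)f_n\,dv\leq C$ and $D_0(f_n)\to0$. Then a subsequence converges strongly in $L^1(\R^d)$ to a function which is radial about some point.
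\end{prop}

\begin{proof}
The function $\sqrt{G'}-\sqrt G$ is bounded and tends to zero locally in measure. Thus, for each $L\geq2$,
\[
\Delta_n(\nu,p,p_*)=\iint_{|y|,|y_*|<L}\big(\sqrt{G'}-\sqrt G\big)^2dy\,dy_*\to0\qquad\text{in }L^1_\loc .
\]
Let $k(y)=f_n(p\nu+y)-f_n(p_*\nu+y)$. Lemma \ref{lem:comparison} bounds $k_+(y)k_-(y_*)$ by the integrand above. So one of the integrals of $k_+$ and $k_-$ over $\{|y|<L\}$ is at most $\Delta_n^{1/2}$. Since $\int|k|=|\int k|+2\min\{\int k_+,\int k_-\}$, we get
\[
\int|k|\,dy\leq\big|\mathcal Rf_n(\nu,p)-\mathcal Rf_n(\nu,p_*)\big|+2\Delta_n^{1/2}+2\int_{|y|>L}|k|\,dy .
\]
Take $p_*=p+\delta$. As in \eqref{radon},
\[
\|\mathcal Rf_n(\nu,p+\delta)-\mathcal Rf_n(\nu,p)\|^2_{L^2(d\nu dp)}
\leq C|\delta|\int\frac{|\hat f_n|^2}{|\zeta|^{d-2}}\,d\zeta
\leq C|\delta|\big(\|f_n\|_1^2+\|f_n\|_2^2\big).
\]
Integrate the previous inequality over $|p|<L$, and average over $\nu$ and $|\delta|<\varrho\leq1$. By the energy bound, the regions $|p|>L$ and $|y|>L$ contribute $O(L^{-2})$. Hence
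\[
\limsup_{n\to\infty}\fint_{|\delta|<\varrho}\fint_{\Sp^{d-1}}\|f_n(\cdot+\delta\nu)-f_n\|_{L^1}\,d\nu\,d\delta\leq C(L\varrho)^{1/2}+CL^{-2}.
\]
The law of $\delta\nu$ is an integrable probability density $\chi_\varrho$, and we have bounded $\|f_n*\chi_\varrho-f_n\|_1$. For fixed $\varrho$, the sequence $f_n*\chi_\varrho$ is relatively compact in $L^1$. Letting $\varrho\to0$ and then $L\to\infty$ shows that $f_n$ is relatively compact too. Any limit has finite energy and satisfies $G=G'$ almost everywhere. By Lu's classification, it is radial, possibly zero.
\end{proof}

We can now bound the flux $X(f)$ defined in \eqref{gronwall}.

\begin{prop}\label{prop:closure}
There is a constant $C$ such that, for every $\eta>0$ and some $C_\eta$,
\[
X(f)\leq C\,\mathcal W(f)+\eta+C_\eta D_0(f)
\]
for all $(\mu,U,\Theta)\in\mathcal K$ and all $0\leq f\leq1$ with finite energy.
\end{prop}

\begin{proof}
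By Lemma \ref{lem:ckp} and \eqref{sbound} with $\lambda=|v|$,
\begin{equation}\label{crude}
X(f)+\int\big((1+|v|^2)f+(1+|v|)s(f)\big)\,dv\leq C(1+\mathcal W(f)).
\end{equation}

We first show that $X(f)\leq C\mathcal W(f)$ when $f$ is radial about a point $V$. By \eqref{crude}, we may assume that $\mathcal W(f)$ is small. Let $\rho_f=\int f\,dv$ and $S_f=\int s(f)\,dv$. Radial symmetry gives
\begin{equation}\label{radial}
X(f)=\rho_f|\mathsf A(V-U)|+|V-U|\,\Big|\frac S\rho\rho_f-S_f\Big| .
\end{equation}
The nonnegativity of $\psi$, for parameters $(\mu',V,\Theta')$ with $\Theta'\geq0$, yields $\int\frac12|v-V|^2f\,dv\geq\mu'\rho_f+\Theta'S_f-P(\mu',\Theta')$. Therefore
\[
\mathcal W(f)\geq\tfrac12\rho_f|V-U|^2+(\mu'-\mu)\rho_f+(\Theta'-\Theta)S_f-P(\mu',\Theta')+P(\mu,\Theta).
\]
Choose $\mu'=\mu+\beta(\rho_f-\rho)$ and $\Theta'=\Theta+\beta(S_f-S)$, with a small constant $\beta>0$. Since $P$ is $C^{1,1}_\loc$ and even in $\Theta$, we have $S\leq C\Theta$, so that $\Theta'\geq0$. Taylor's formula then gives
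\[
\mathcal W(f)\geq\tfrac12\rho_f|V-U|^2+\tfrac\beta2\big(|\rho_f-\rho|^2+|S_f-S|^2\big).
\]
In particular $\rho_f\geq\rho/2$, and \eqref{radial} is at most $C\mathcal W(f)$.

Now fix a large constant $C_1$, and suppose that the proposition fails with $C=C_1$ for some $\eta$. There are then functions $f_n$, and parameters converging in $\mathcal K$, such that
\begin{equation}\label{contra}
X(f_n)>C_1\mathcal W(f_n)+\eta+nD_0(f_n).
\end{equation}
By \eqref{crude}, $\mathcal W(f_n)\leq1$, the energies are bounded, and $D_0(f_n)\to0$. By Proposition \ref{prop:strong}, we may assume that $f_n\to f$ in $L^1$ and almost everywhere, with $f$ radial. We may also assume that $\frac12\int|v|^2(f_n-f)\,dv$ has a limit $\mathfrak d\geq0$, which is then the limit of $\frac12\int|v|^2|f_n-f|\,dv$ as well. The inequality $s(f_n)\leq|v|^{1/2}f_n+e^{-|v|^{1/2}}$ shows that $s(f_n)\to s(f)$ in $L^1((1+|v|)dv)$. Likewise, $f_n\to f$ in that space. Hence
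\[
\mathcal W(f_n)\to\mathcal W(f)+\mathfrak d,\qquad
\limsup X(f_n)\leq X(f)+C\mathfrak d\leq C\big(\mathcal W(f)+\mathfrak d\big),
\]
with $C$ independent of $C_1$. This contradicts \eqref{contra} if $C_1\geq C$.
\end{proof}

\section{Control of the collision rate}

The necessity of the condition $\Kn=o(\ell^2)$ rests on the following nonlinear form of Landau's estimate. Its right-hand side is linear in $f-F$, so it can be integrated in $x$ even where the free energy concentrates.

\begin{lem}\label{lem:freq}
Let $d\geq3$ and let $b$ be bounded. For $0\leq f\leq1$ and $0<a\leq\frac16$,
\[
\int_{|\xi|\leq a}(Q^++Q^-)\,dv\leq Ca\Big(a^2+\int|\xi||f-F|\,dv\Big).
\]
In particular, by \eqref{b1}, for fixed $L$ and small $\ell$,
\begin{equation}\label{freq2}
\int_{|u|\leq L}(Q^++Q^-)\,dv\leq C_L\ell^3(1+w).
\end{equation}
\end{lem}

\begin{proof}
We start with two geometric bounds, in which $v$ is fixed and $a,a'\leq\frac12$. First, if $|v|\geq\frac12$,
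\begin{equation}\label{geom1}
\int\one_{\{|\xi_*|\leq a\}}\one_{\{|\xi'|\leq a'\}}\,dv_*d\sigma\leq Caa' .
\end{equation}
This is the computation behind \cite[Lemma 6.3]{AA25}. We have $2|v'|^2=|v|^2+|v_*|^2+|v-v_*|(v+v_*)\cdot\sigma$, and each coordinate of $\sigma$ has a bounded density when $d\geq3$. The integral in $\sigma$ is thus at most $Ca'/(|v-v_*||v+v_*|)\leq Ca'/\sin\vartheta$, where $\vartheta$ is the angle between $v$ and $v_*$. The function $1/\sin\vartheta$ is integrable on the sphere, which proves \eqref{geom1}.

Second, for $\varrho\geq1$,
\begin{equation}\label{geom2}
\int\big(\one_{\{|\xi_*|\leq a\}}+\one_{\{|\xi'|\leq a\}}\big)\one_{\{|v-v_*|\leq\varrho\}}\,dv_*d\sigma\leq Ca\varrho .
\end{equation}
This is clear for the first term. For the second, use \eqref{measure}, the identity $|p-p_*|^{d-1}d\nu\,dp_*=2\,dv'$ and the inequality $|v-v_*|\geq|y-y_*|$. They give the bound
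\[
C\int_{|\xi'|\leq a}\frac{dv'}{|v-v'|}\int_{|y-y_*|\leq\varrho}\frac{dy_*}{|y-y_*|^{d-2}}\leq Ca\varrho .
\]
The measure $dvdv_*d\sigma$ is invariant under all symmetries of the rectangle. Hence any vertex may play the role of $v$ in \eqref{geom1} and \eqref{geom2}, and either of its neighbors that of $v'$.

We now estimate $\int\one_{\{|\xi|\leq a\}}f_*(1-f')(1-f_*')\,dvdv_*d\sigma$, which controls $Q^-$. The numbers $\xi_*$, $-\xi'$ and $-\xi_*'$ add up to $-\xi$. Let $Y$ be the largest of them. If $Y\leq a$, all three lie in $[-3a,a]$, and \eqref{geom1} bounds the contribution by $Ca^3$.

If $Y>a$, all three lie in $[-3Y,Y]$. Let $V$ be a vertex at which the maximum is attained. Then $|\xi(V)|=Y$, and the corresponding factor in the integrand equals $|f-F|(V)$. For fixed $V$, the remaining variables range over a set of measure at most $CaY$. This follows from \eqref{geom1} if $Y\leq\frac16$, and from \eqref{geom2} with $\varrho=2\sqrt{1+3Y}$ otherwise. The contribution is therefore at most $Ca\int|\xi||f-F|\,dv$. The same argument, with $(f,\xi)$ replaced by $(1-f,-\xi)$, handles $Q^+$.
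\end{proof}

\section{Control of the entropy flux}

It remains to show that, when $\ep=o(T)$, the entropy and its flux linearize to the energy moments of $\wt g$. The notation is that of Lemma \ref{lem:bounds}.

\begin{lem}\label{lem:flux}
Let $T\leq1$, $\alpha=\ep/T\leq2^{-6}$ and $1\leq L\leq\alpha^{-1/2}$. Then
\[
\int_{|u|>L}\ju|g|\,dv+\int(1+|v|)\left|\frac{s(f)-s(M_T)}\ep-ug\,\one_{\{|u|\leq L\}}\right|dv\leq\frac{C(1+w)}L .
\]
\end{lem}

\begin{proof}
Let $\Lambda=\alpha^{-1/2}$ and $h=h(f,M_T)$. We use that $|v|\leq\ju^{1/2}$, that $\int h\,dv=\ep\alpha w$, and that
\[
s(f)-s(M_T)=\ep ug-h .
\]
On $\{|u|\leq\Lambda\}$, the term $h$ contributes at most $C\Lambda^{1/2}\alpha w\leq Cw/L$. On $\{L<|u|\leq\Lambda\}$, we apply \eqref{young} with $\lambda=\alpha\ju^{3/2}\leq1$ and find
\[
\ju^{3/2}|g|\leq\frac{2h}{\ep\alpha\ju}+\frac CT\ju^2e^{-|u|/3}.
\]
The integral of the right-hand side over this region is at most $C(1+w)/L$.

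On $\{|u|>\Lambda\}$, we estimate the two entropies separately. By \eqref{sbound}, $s(f)\leq\ju^{1/2}|f-F|+e^{-\ju^{1/2}}$. By \eqref{excit}, $|u||f-F|\leq2h+2e^{-|u|/2}$. The same bounds hold for $M_T$, with $h=0$. Thus
\[
\ep\ju|g|+(1+|v|)\big(s(f)+s(M_T)\big)\leq Ch+Ce^{-\sqrt{|u|}/2}.
\]
After division by $\ep$, this region contributes at most $C\alpha w+C\alpha^{-1}e^{-\sqrt\Lambda/4}\leq C(1+w)/L$, which completes the proof.
\end{proof}

\end{document}
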